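\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\de}{\partial}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\begin{center}
{\bf \Large Stable Equivalence of Plane Curves via Leading Monomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary 14R10;
Secondary 13B25, 13F20.}}

\begin{abstract}
\noindent Let $p$ and $q$ be polynomials in $x,y$ over a field $K$ of
characteristic 0. Makar-Limanov, van Rossum, Shpilrain and Yu proved that if an
automorphism of $K[x,y,z_1,\dots,z_s]$ sends $p$ to $q$, then so does an
automorphism of $K[x,y]$. One of their proofs depends on the Shestakov--Umirbaev
inequality, the other on the theorems of Rentschler and Jung.

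We give a short self-contained proof that needs none of these results. Its tools
are the chain rule and a comparison of leading monomials.
\end{abstract}

\bigskip

\noindent {\bf 1. Introduction}

\bigskip

Let $K$ be any field of characteristic 0. All homomorphisms below are $K$-algebra
homomorphisms. Two polynomials in $K[x_1,\dots,x_n]$ are {\it equivalent} if an
automorphism of this algebra sends one to the other. They are {\it stably
equivalent} if they become equivalent after finitely many variables are adjoined.
We write $V(p)$ for the hypersurface in $\Aff^n$ defined by the ideal
$\langle p\rangle$, and call two hypersurfaces {\it equivalent} if an automorphism
maps the ideal of one onto the ideal of the other.

Shpilrain and Yu \cite{ShYu} raised the following question.

\medskip

\noindent {\bf Stable equivalence problem.} Must polynomials that are stably
equivalent be equivalent already?

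\medskip

Over ${\bf C}$, the answer is negative for every $n\ge 3$, by examples of
Moser-Jauslin and Poloni \cite{MJP} and Poloni \cite{Pol}. Dry\l o \cite{Dry}
obtained a positive answer for non-uniruled hypersurfaces. The case $n=2$ was
settled by Makar-Limanov, van Rossum, Shpilrain and Yu, and our purpose is to
simplify the proof of their theorem:

\medskip

\noindent {\bf Theorem 1.1} \cite{MRSY}{\bf .} Stably equivalent polynomials
$p,q\in K[x,y]$ are equivalent. Likewise, two curves $V(p),V(q)\subseteq\Aff^2$
are equivalent as soon as $V(p)\times\Aff^s$ and $V(q)\times\Aff^s$ are equivalent
in $\Aff^{2+s}$ for some $s\ge 1$.

\medskip

The paper \cite{MRSY} has two proofs, and we know of no others. The first
substitutes a polynomial of large degree for an extra variable and then invokes
the degree estimate of Shestakov and Umirbaev \cite{SU}. The second constructs a
locally nilpotent derivation and then invokes Rentschler's theorem \cite{Ren} and
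the degree reduction form of Jung's theorem \cite{Jung}. Short proofs of the
estimate in \cite{SU} were later found by V\'en\'ereau \cite{Ven} and Kuroda
\cite{Kur}. They measure cancellation by the multiplicity of a minimal polynomial
over a field generated by leading forms.

Here we simply count the terms that can cancel, and remove them one at a time
with an Euler operator. One inequality between monomials then does the work of
all the theorems just mentioned, and it deals with all the extra variables at
once.

Several ingredients come from earlier work. Starting from a reduced pair of
generators is an idea taken from \cite{MRSY}. The Jacobian estimate in Lemma 2.2
is the elementary first step of the method of \cite{SU}, \cite{Ven}, \cite{Kur}.
Removing terms with an Euler operator is familiar from proofs of Descartes' rule
of signs and of Haj\'os's lemma on multiple roots. Comparing two coefficient rings
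of the same polynomial ring goes back to Abhyankar, Eakin and Heinzer \cite{AEH},
and Freudenburg \cite{Fre} proved a relative of Proposition 2.1 for kernels of
locally nilpotent derivations. What we add is the combination of these devices
with the count in the proof of Proposition 2.1.

The other theorem of \cite{MRSY} links two conjectures. The {\it Stable coordinate
conjecture} says that an element of $K[x_1,\dots,x_n]$ that is equivalent to $x_1$
in $K[x_1,\dots,x_{n+1}]$ is equivalent to $x_1$ in $K[x_1,\dots,x_n]$. The
{\it Cancellation conjecture} says that a $K$-algebra $S$ whose polynomial ring
$S[t]$ is isomorphic to $K[x_1,\dots,x_n]$ is isomorphic to
$K[x_1,\dots,x_{n-1}]$.

\medskip

\noindent {\bf Theorem 1.2} \cite{MRSY}{\bf .} If the Stable coordinate conjecture
holds for a given $n$, then so does the Cancellation conjecture.

\medskip

For completeness, Section 3 restates the argument of \cite{MRSY} for this
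implication without using derivations. Counterexamples over ${\bf C}$ have
recently been announced to the first conjecture for $n=4$ \cite{OA2} and to the
second for $n=5$ \cite{OA1}.

\bigskip

\noindent {\bf 2. The case of two variables}

\bigskip

Let $\varphi$ be an automorphism of $R=K[x,y,z_1,\dots,z_s]$, and put
$$B=K[x,y],\qquad A=\varphi(B).$$
If $\varphi(p)=q$ with $p,q\in B$, then $q\in A\cap B$. We shall obtain
Theorem 1.1 by describing this intersection.

Order the monomials of $R$ lexicographically, with $z_1>\dots>z_s>x>y$. This is a
well-ordering compatible with multiplication, and the monomials of $B$ are smaller
than all the others. Let $|g|$ be the leading monomial of $g\in R$, taken with
coefficient 1. We put $|0|=0$ and regard it as smaller than every monomial. Thus
$|gh|=|g|\,|h|$ and $|g+h|\le\max(|g|,|h|)$. For a variable $t$ of $R$, write
$g_t=\de g/\de t$. Every monomial of $t\,g_t$ occurs in $g$, so
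\begin{equation}\label{der}
|g_t|\le t\,|g_t|\le |g|.
\end{equation}

Any two elements that generate $A$ are algebraically independent. Call a
generating pair $(u,v)$ of $A$ {\it reduced} if $|u|<|v|$ and $|v|$ is not a power
of $|u|$. To get such a pair, choose generators with $|u|\le|v|$ and with $|uv|$
as small as possible. If we had $|v|=|u|^k$, then replacing $v$ by $v-cu^k$ for a
suitable $c\in K$ would decrease $|uv|$. From now on, $(u,v)$ is a reduced pair.

\medskip

\noindent {\bf Proposition 2.1.} If $A\ne B$, then $A\cap B$ is either $K$ or
$K[u]$.

\medskip

The proof uses the Euler operator $E=v\,\de/\de v$ on $A=K[u,v]$, which multiplies
$a(u)v^j$ by $j$. We first bound its effect on leading monomials.

\medskip

\noindent {\bf Lemma 2.2.} Let $z$ be a variable of $R$ that occurs in $v$. Then
$$z\,|(E-c)g|\le |v|^2\,|g|\qquad\text{for all } g\in A,\ c\in K.$$

\noindent {\bf Proof.} The polynomials $u,v,\varphi(z_1),\dots,\varphi(z_s)$
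generate $R$, so their Jacobian matrix is invertible by the chain rule. Since
$v_z\ne0$, it follows that $v_z\grad u-u_z\grad v\ne0$. In other words,
$J=u_tv_z-u_zv_t$ is nonzero for some variable $t$, and so $|J|\ge1$. The chain
rule also gives
$$J\cdot Eg=v\,(u_tg_z-u_zg_t).$$
Hence, by (\ref{der}),
$$z\,|Eg|\le z\,|J\cdot Eg|\le |v|\,|u|\,|g|\le|v|^2\,|g|.$$
The same bound holds for $z\,|cg|$, because $z\le|v|$. $\Box$

\medskip

\noindent {\bf Proof of Proposition 2.1.} If $v\in B$, then also $u\in B$, as
$|u|<|v|$. In that case $A\subseteq B$, and $B$ is algebraic over $A$ since both
have transcendence degree 2. But $R$ is a polynomial ring over $A$, so this forces
$A=B$. Therefore some $z\in\{z_1,\dots,z_s\}$ occurs in $v$.

Take a nonzero $q\in A\cap B$, and note that $|q|<z\le|v|$. Write
$$q=\sum_j a_j(u)\,v^j,\qquad M=\max_j|a_j(u)\,v^j|,$$
and let $j_0<j_1<\dots<j_r$ be the indices at which the maximum is attained. The
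leading monomial of a nonzero $a_j(u)$ is a power of $|u|$. If two of these
indices differed by 1, then $|v|$ would be a power of $|u|$, which it is not. Thus
$j_r\ge 2r$, and
\begin{equation}\label{gap}
|v|^{2r}\le M.
\end{equation}

Now remove all of the largest terms but one, by forming
$$g=(E-j_1)\cdots(E-j_r)\,q=\sum_j (j-j_1)\cdots(j-j_r)\,a_j(u)\,v^j$$
(so $g=q$ if $r=0$). The terms with indices $j_1,\dots,j_r$ vanish. The term with
index $j_0$ does not, since $K$ has characteristic 0. Hence $|g|=M$. Applying
Lemma 2.2 $r$ times, and then (\ref{gap}), we get
$$z^rM=z^r|g|\le|v|^{2r}\,|q|\le M\,|q|.$$
So $z^r\le|q|<z$, which means that $r=0$. Then $M=|q|<|v|$, so $a_j=0$ for all
$j\ge1$, and $q=a_0(u)$.

This proves $A\cap B\subseteq K[u]$. If $A\cap B$ contains a nonconstant $q$, then
$|u|\le|q|$. Hence $u\in B$, and $A\cap B=K[u]$. $\Box$

\medskip

\noindent {\bf Proof of Theorem 1.1.} Let $\varphi(p)=q$ with $p,q\in B$. If $q$
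is constant, then $p=q$. If $A=B$, then $\varphi$ restricts to an automorphism of
$B$. So assume that $A\ne B$ and that $C=A\cap B$, which contains $q$, is not $K$.

By Proposition 2.1, $A$ is a polynomial ring in one variable over $C$. The
proposition applies equally to $\varphi^{-1}$, and shows that $\varphi^{-1}(B)$ is
a polynomial ring in one variable over $\varphi^{-1}(B)\cap B=\varphi^{-1}(C)$.
Thus $B$, too, is a polynomial ring in one variable over $C$. Consequently there
is an isomorphism $\theta:A\to B$ fixing $C$ pointwise. Then
$\alpha=\theta\circ\varphi|_B$ is an automorphism of $B$, and
$\alpha(p)=\theta(q)=q$.

For curves, the hypothesis says that $\varphi(p)R=qR$ for some $\varphi$, that is,
$\varphi(p)=cq$ with $c\in K^\ast$. By the above, an automorphism of $B$ sends $p$
to $cq$, and hence $pB$ onto $qB$. $\Box$

\medskip

\noindent {\bf Remark.} The case $A\cap B=K[u]$ does occur. If $\varphi$ sends $y$
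to $y+z_1$ and fixes the other variables, then $A\cap B=K[x]$. This is why we need
$\theta$ and cannot always just restrict $\varphi$. Note also that $\theta$ is
chosen without reference to $p$. Hence a single automorphism of $K[x,y]$ agrees
with $\varphi$ on all $p\in K[x,y]$ for which $\varphi(p)\in K[x,y]$.

\bigskip

\noindent {\bf 3. Stable coordinates and cancellation}

\bigskip

\noindent {\bf Proof of Theorem 1.2.} Identify $S[t]$ with $K[x_1,\dots,x_n]$.
Then $K[x_1,\dots,x_{n+1}]=S[t,x_{n+1}]$ has an automorphism that fixes $S$ and
exchanges $t$ with $x_{n+1}$. So in this algebra $t$ is equivalent to $x_{n+1}$,
and hence to $x_1$. By hypothesis, $t$ is then equivalent to $x_1$ in
$K[x_1,\dots,x_n]$. It follows that
$S\cong S[t]/\langle t\rangle\cong K[x_1,\dots,x_n]/\langle x_1\rangle$, which is
a polynomial algebra in $n-1$ variables. $\Box$

\end{document}
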